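# A short proof of the comparison of the $n$-categorical nerves

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ara and Maltsiniotis proved that the Street nerve, the cellular nerve and, in finite dimension, the multi-simplicial nerve assign the same homotopy type to a strict $\infty$-category. We give a short proof that uses neither the Gray tensor product nor lax transformations. The orientals and the objects of Joyal's category $\Theta$ all come from chain complexes with a positive contracting homotopy of square zero. Such a homotopy contracts the nerves, and Quillen's Theorem A does the rest.

## Introduction

A homotopy type can be attached to a strict higher category by probing it with a family of shapes. Three families are in common use.

- (a) Street's orientals give the *Street nerve* $N:\infty\text{-}\mathcal Cat\to\widehat{\mathbf\Delta}$.
- (b) The objects of Joyal's category $\Theta$ give the *cellular nerve* $N_\Theta:\infty\text{-}\mathcal Cat\to\widehat\Theta$ and its finite-dimensional version $N_{\Theta_n}:n\text{-}\mathcal Cat\to\widehat{\Theta_n}$.
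- (c) Iterated wreath products of simplices give the *$n$-simplicial nerve* $N_{\mathbf\Delta^n}:n\text{-}\mathcal Cat\to\widehat{\mathbf\Delta^n}$.

For a small category $A$, let $k_A:\widehat A\to\mathsf{Hot}$ send a presheaf to the homotopy type of its category of elements. We prove the following results of Ara and Maltsiniotis, including the refined forms stated in [AM1, Theorems 3.16, 5.6 and 5.8].

**Theorem.** *The functors $k_{\mathbf\Delta}N$ and $k_\Theta N_\Theta$ from $\infty\text{-}\mathcal Cat$ to $\mathsf{Hot}$ are isomorphic.*

**Theorem.** *For every $n\ge0$, the functors $k_{\mathbf\Delta}N$, $k_{\mathbf\Delta^n}N_{\mathbf\Delta^n}$ and $k_{\Theta_n}N_{\Theta_n}$ from $n\text{-}\mathcal Cat$ to $\mathsf{Hot}$ are isomorphic.*

**Corollary.** *On their common domains, all these nerves define the same weak equivalences.*

For $n=2$, the comparison of (a) and (c) goes back to Bullejos and Cegarra [BC]. In general, the only proof we know is that of [AM1], on which recent work such as [Hu] relies. It has three stages.

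1. The nerves (a) and (c) are compared one dimension at a time. This requires a quotient of the Gray tensor product, its two internal Homs, and an oplax retraction of each oriental onto a simplex. It also requires the theorem that the Street nerve turns lax and oplax transformations into homotopies.
2. The nerves (b) and (c) are compared using the total asphericity of $\Theta_n$, a theorem of Cisinski and Maltsiniotis [CM].
3. A criterion coming from Grothendieck's work [Gr] reduces the infinite-dimensional statement to the asphericity of the nerves of the shapes themselves. This asphericity is read off from the first two stages.

We prove the asphericity of the shapes directly, so the machinery of the first two stages is not needed. Each shape is the $\infty$-category associated with a chain complex having a positive contracting homotopy $h$ with $h^2=0$. On the Street nerve, $h$ provides an extra degeneracy. It also singles out an object $t$ such that every Hom out of $t$ has, recursively, an object of the same kind. This is what is needed to contract an iterated classifying space, that is, the multi-simplicial nerve. Applied to the objects of $\Theta_n$, this contractibility compares (b) with (c). Applied to the orientals, it then compares (b) with (a).

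Several ingredients are borrowed. Contractions of complexes, the contraction of the orientals, and the fact that a contraction produces such a "quasi-initial" object $t$ come from an earlier paper of Ara and Maltsiniotis [AM2, §§4 and 6], who credit a parallel notion to Burroni. There, the homotopical consequences are drawn for the Street nerve, through an $\infty$-categorical Theorem A. The complexes attached to objects of $\Theta$ are Steiner's [St2]. Lemma 3.2 is the classical bar construction argument, and chain-level homotopies of Street nerves like that of Proposition 3.1 are used by Gagna [Ga]. Lemma 4.1, the truncation argument in Theorem 4.2 and the auxiliary category in Theorem 4.3 appear in [AM1, §§4–5]. Our contribution is to apply contractions to the *multi-simplicial* nerve, for both families of shapes at once, and to see that this suffices. No result of [AM1] or [AM2] is assumed.

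**Organization of the article.** The first section defines the nerves. The second constructs contractions for the orientals and the objects of $\Theta$. The third shows that a contraction makes the Street and multi-simplicial nerves contractible. The fourth deduces the theorems.

**Notation and terminology.** All $\infty$-categories and $\infty$-functors are strict. We write $D_0$ for the terminal $\infty$-category, and $C(x,y)$ for the $\infty$-category of cells of $C$ from an object $x$ to an object $y$. The objects of $\mathbf\Delta$ are the ordered sets $\Delta_p=\{0<\dots<p\}$.

For simplicial sets, *contractible* means weakly contractible. A small category is *aspherical* if its nerve is contractible. A functor is a *Thomason equivalence* if its nerve is a weak equivalence. Given a functor $u:A\to\mathcal M$ and an object $X$ of $\mathcal M$, we write $A/X$ for the category of pairs $(a,\,u(a)\to X)$. When $u$ is the Yoneda embedding, this is the category of elements of $X$.

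We use four classical facts of homotopy theory.

- **(H1)** A natural transformation induces a homotopy on nerves. Hence adjoint functors are Thomason equivalences, and a category with an initial object is aspherical [Qu, §1].
- **(H2)** If $u:A\to B$ is a functor between small categories and every $A/b$ is aspherical, then $u$ is a Thomason equivalence [Qu, Theorem A].
- **(H3)** For a simplicial set $X$, there is a natural weak equivalence from the nerve of $\mathbf\Delta/X$ to $X$ [Hi, Theorem 18.9.3].
- **(H4)** Fix one of the two indices of bisimplicial sets. A map that is a weak equivalence for every value of this index induces a weak equivalence on diagonals [BK, XII.4.3].

The only other result quoted in the proofs is Steiner's bijection (1.3.1).

## 1. The three nerves

This section fixes the definitions.

### The Street nerve

**1.1.** An *augmented directed complex*, or simply a *complex*, is a chain complex of abelian groups
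$$\cdots\xrightarrow{d}K_1\xrightarrow{d}K_0\xrightarrow{d}K_{-1}=\mathbb Z\to0$$
with a submonoid of *positive* chains in each degree, equal to $\mathbb N$ in degree $-1$. Thus the augmentation is treated as a differential. We write $x\ge0$ when $x$ is positive. Morphisms are the chain maps that preserve positive chains and are the identity in degree $-1$.

**1.2.** For $m\ge0$ and $z\in K_{m-1}$, we define an $\infty$-category $\nu_m(K,z)$. Its cells are the tables $x=(x_j^-,x_j^+)_{j\ge m}$ of positive chains $x_j^\pm\in K_j$, almost all zero, such that
$$dx_m^\pm=z,\qquad dx_{j+1}^\pm=x_j^+-x_j^-\quad(j\ge m).$$
The $i$-cells are the tables that vanish in degrees $>m+i$. The $i$-source of $x$ is obtained by setting both entries of degree $m+i$ equal to $x^-_{m+i}$ and all higher entries equal to zero. The $i$-target is obtained likewise from $x^+_{m+i}$. If $w$ is both the $i$-target of $x$ and the $i$-source of $y$, their composite is $x-w+y$.

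This is Steiner's construction [St1, Definitions 2.6 and 2.8], started in degree $m$; his $\infty$-category $\nu K$ is $\nu_0(K,1)$. The objects of $\nu_m(K,z)$ are the positive chains $x\in K_m$ with $dx=z$. For two objects $x$ and $y$, deleting the entries of degree $m$ gives
$$\nu_m(K,z)(x,y)=\nu_{m+1}(K,\,y-x),\tag{1.2.1}$$
and composition along objects becomes addition of tables. If $K$ vanishes in degrees $>n$, then $\nu K$ is an $n$-category.

**1.3.** Let $L_p$ be the augmented normalized chain complex of the standard $p$-simplex. In degree $m\ge-1$, it has a basis consisting of the tuples $(i_0,\dots,i_m)$ with $0\le i_0<\dots<i_m\le p$, the empty tuple being $1\in\mathbb Z$. The differential is the alternating sum of the faces, and the positive chains are those with nonnegative coefficients. A map $\varphi:\Delta_q\to\Delta_p$ induces $L_\varphi:L_q\to L_p$, a tuple with a repeated entry being read as zero.

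The *orientals* are the $\infty$-categories $\mathcal O_p=\nu L_p$, and the *Street nerve* is $(NC)_p=\operatorname{Hom}(\mathcal O_p,C)$. On categories it agrees with the usual nerve. Steiner showed [St1, Theorem 2.11, Example 3.8 and Theorem 5.6] that, for every complex $K$, the functor $\nu$ induces a bijection
$$\operatorname{Hom}(L_p,K)\cong\operatorname{Hom}(\mathcal O_p,\nu K)=(N\nu K)_p.\tag{1.3.1}$$

### The cellular nerve

**1.4.** Given $\infty$-categories $S_1,\dots,S_p$, let $\Delta_p\wr(S_1,\dots,S_p)$ be the following $\infty$-category. Its objects are $0,\dots,p$. The Hom from $a$ to $b$ is $\prod_{a<i\le b}S_i$ if $a\le b$, and is empty otherwise. Composition is concatenation. It is freely generated by the $S_i$, in the sense that
$$\operatorname{Hom}\bigl(\Delta_p\wr(S_1,\dots,S_p),C\bigr)=\coprod_{c_0,\dots,c_p\in\operatorname{Ob}C}\ \prod_{i=1}^p\operatorname{Hom}\bigl(S_i,C(c_{i-1},c_i)\bigr).\tag{1.4.1}$$

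Following Berger [Be], we take $\Theta_0=\{D_0\}$ and, for $n\geq1$, we take $\Theta_n$ to be the *full* subcategory of $n\text{-}\mathcal Cat$ on the $\Delta_p\wr(S_1,\dots,S_p)$ with $p\ge0$ and $S_i\in\Theta_{n-1}$. The union of the $\Theta_n$ is $\Theta$. The nerves $N_\Theta C$ and $N_{\Theta_n}C$ are the presheaves $S\mapsto\operatorname{Hom}(S,C)$. Their categories of elements are $\Theta/C$ and $\Theta_n/C$.

### The multi-simplicial nerve

**1.5.** Put $\Delta_p\wr T=\Delta_p\wr(T,\dots,T)$. This is functorial in $T$ and, by means of the diagonals of $T$, in $\Delta_p$. Let $C^T$ be the ordinary category with the same objects as $C$ whose arrows $c\to c'$ are the $\infty$-functors $T\to C(c,c')$. Then (1.4.1) gives a natural bijection
$$\operatorname{Hom}(\Delta_p\wr T,C)=N(C^T)_p.\tag{1.5.1}$$

Define $M_n:\mathbf\Delta^n\to\Theta_n$ by $M_0=D_0$ and
$$M_n(\Delta_{p_1},\dots,\Delta_{p_n})=\Delta_{p_1}\wr M_{n-1}(\Delta_{p_2},\dots,\Delta_{p_n}).$$
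The *$n$-simplicial nerve* is $N_{\mathbf\Delta^n}C=\operatorname{Hom}(M_n(-),C)$, and its category of elements is $\mathbf\Delta^n/C$. We write $B_nC$ for its diagonal. If $\delta:\mathbf\Delta\to\mathbf\Delta^n$ is the diagonal functor and $T^n_p=M_n\delta(\Delta_p)$, then
$$(B_nC)_p=\operatorname{Hom}(T_p^n,C),\qquad T^n_p=\Delta_p\wr T_p^{n-1}\quad(n\geq1).$$
In particular, $B_0C$ is the constant simplicial set $\operatorname{Ob}C$.

## 2. Contractions of the shapes

In this section we show that the orientals and the objects of $\Theta$ share one algebraic structure.

**2.1.** A *contraction* of a complex $K$ is a family of homomorphisms $h:K_m\to K_{m+1}$, for $m\ge-1$, such that
$$dh+hd=\mathrm{id},\qquad h^2=0,\qquad x\ge0\ \Longrightarrow\ hx\ge0.$$
In degree $-1$, the first equation reads $dh(1)=1$.

**Proposition 2.2.** *The complex $L_p$ admits a contraction.*

*Proof.* Let $h$ prefix the vertex $0$ to a tuple, the result being zero if the tuple already starts with $0$. Then $h$ preserves positive chains and $h^2=0$. If a tuple $x$ does not contain $0$, then $dhx=x-hdx$. If it does, then $hx=0$ and $hdx=x$. ∎

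**Proposition 2.3.** *Every object $S$ of $\Theta_n$ is isomorphic to $\nu K$ for a complex $K$ that vanishes in degrees $>n$ and admits a contraction.*

*Proof.* We argue by induction on $n$, requiring in addition that $\nu_0(K,0)\cong D_0$ and $\nu_0(K,-1)=\varnothing$. For $n=0$, take $K=L_0$.

Let $n\ge1$ and $S=\Delta_p\wr(S_1,\dots,S_p)$. Let $K^i$ be the complex obtained for $S_i$, with differential $d_i$ and contraction $h_i$. Put
$$K_0=\mathbb Zv_0\oplus\dots\oplus\mathbb Zv_p,\qquad K_{m+1}=K^1_m\oplus\dots\oplus K^p_m\quad(m\ge0).$$
The positive chains are the sums of $v_j$'s and of positive chains of the $K^i$. Define
$$\begin{aligned}
dv_j&=1, & h(1)&=v_0,\\
dx&=(d_ix)(v_i-v_{i-1})\quad(x\in K_0^i), & h(v_j)&=h_1(1)+\dots+h_j(1),\\
dx&=d_ix\quad(x\in K^i_m,\ m\ge1), & h(x)&=h_i(x)\quad(x\in K^i_m,\ m\ge0).
\end{aligned}$$
Here $d_ix$ is an integer when $x\in K^i_0$. This makes $K$ a complex vanishing in degrees $>n$.

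The map $h$ preserves positive chains, and $h^2=0$ because $h(v_0)=0$ and $h_i^2=0$. We have $dh(1)=1$ and $dh(v_j)=v_j-v_0=v_j-hd(v_j)$. For $x\in K^i_m$ with $m\ge0$, we have $dhx=d_ih_ix$ and $hdx=h_id_ix$. When $m=0$, the last equality holds because $h(v_i-v_{i-1})=h_i(1)$. So $h$ is a contraction.

It remains to compute $\nu K$. The chains $v_i-v_{i-1}$ are linearly independent, so for all integers $e_1,\dots,e_p$,
$$\nu_1\Bigl(K,\sum_ie_i(v_i-v_{i-1})\Bigr)=\prod_i\nu_0(K^i,e_i).\tag{2.3.1}$$
The objects of $\nu K$ are $v_0,\dots,v_p$. For $v_b-v_a$, the coefficient $e_i$ is $1$ if $a<i\le b$, is $-1$ if $b<i\le a$, and is $0$ otherwise. By (1.2.1), (2.3.1) and induction, $\nu K(v_a,v_b)$ is therefore $\prod_{a<i\le b}S_i$ if $a\le b$, and is empty otherwise. Addition of tables corresponds to concatenation, so $\nu K\cong S$.

Finally, $\nu_0(K,-1)$ has no object. The only object of $\nu_0(K,0)$ is $0$, and its $\infty$-category of endomorphisms is $\prod_i\nu_0(K^i,0)\cong D_0$ by (2.3.1). ∎

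## 3. The nerves of a complex with a contraction

We now show that a contraction of $K$ makes both $N\nu K$ and, in a large enough dimension $n$, $B_n\nu K$ contractible.

**Proposition 3.1.** *If $K$ admits a contraction $h$, then the category $\mathbf\Delta/N\nu K$ is aspherical.*

*Proof.* By (1.3.1), the objects of this category are the morphisms $f:L_p\to K$. For a chain $x$ of $L_p$ of degree $\ge-1$, let $x'$ be the chain of $L_{p+1}$ obtained by adding $1$ to every vertex, and let $0x'$ be obtained from $x'$ by prefixing the vertex $0$. As $x$ runs over the basis of $L_p$, the chains $x'$ and $0x'$ run over that of $L_{p+1}$. Define $\hat f:L_{p+1}\to K$ by
$$\hat f(x')=f(x),\qquad\hat f(0x')=hf(x).$$
This map preserves positive chains. It is a chain map because $d(0x')=x'-0(dx)'$ and $dhf(x)=f(x)-hf(dx)$.

For $\varphi:\Delta_q\to\Delta_p$, define $\hat\varphi:\Delta_{q+1}\to\Delta_{p+1}$ by $\hat\varphi(0)=0$ and $\hat\varphi(i+1)=\varphi(i)+1$. Then $\widehat{fL_\varphi}=\hat fL_{\hat\varphi}$, so $f\mapsto\hat f$ is an endofunctor of $\mathbf\Delta/N\nu K$. The maps $i\mapsto i+1$ form a natural transformation from the identity to this endofunctor. The inclusions of the vertex $0$ form a natural transformation to it from the constant functor at the $0$-simplex $h(1)$. Now apply (H1). ∎

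**Lemma 3.2.** *Let $n\ge1$, and let $t$ be an object of an $\infty$-category $C$. If $B_{n-1}C(t,c)$ is contractible for every object $c$, then $B_nC$ is contractible.*

*Proof.* The categories $\mathcal C_q=C^{T_q^{n-1}}$ form a simplicial object in categories, with constant set of objects. Consider the bisimplicial sets
$$X_{p,q}=N(\mathcal C_q)_p,\qquad Y_{p,q}=N(t\backslash\mathcal C_q)_p,$$
where $t\backslash\mathcal C_q$ is the category of objects under $t$. By (1.5.1), the diagonal of $X$ is $B_nC$. Each $t\backslash\mathcal C_q$ has an initial object, so the diagonal of $Y$ is contractible by (H1) and (H4).

For fixed $p$, the forgetful map $Y_{p,\bullet}\to X_{p,\bullet}$ is the sum, over all sequences of objects $c_0,\dots,c_p$, of the projections
$$B_{n-1}C(t,c_0)\times\prod_{i=1}^pB_{n-1}C(c_{i-1},c_i)\longrightarrow\prod_{i=1}^pB_{n-1}C(c_{i-1},c_i).$$
These are weak equivalences by hypothesis. By (H4), the diagonals of $Y$ and $X$ are weakly equivalent. ∎

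**Proposition 3.3.** *If $K$ vanishes in degrees $>n$ and admits a contraction $h$, then $B_n\nu K$ is contractible.*

*Proof.* We prove the following by descending induction on $m$, for $0\le m\le n$:

> If $z\in K_{m-1}$ satisfies $dz=0$ and $hz\ge0$, then $B_{n-m}\,\nu_m(K,z)$ is contractible.

The proposition is the case $m=0$, $z=1$.

The chain $t=hz$ is positive and $dt=z-hdz=z$, so $t$ is an object of $\nu_m(K,z)$. Let $y$ be any object.

If $m=n$, then $hy=0$, so $y=hdy=t$. Thus $B_0\,\nu_n(K,z)$ is a point.

If $m<n$, then
$$d(y-t)=0\qquad\text{and}\qquad h(y-t)=hy-h^2z=hy\ge0.$$
The induction hypothesis therefore applies to $\nu_{m+1}(K,y-t)$, which is the Hom from $t$ to $y$ by (1.2.1). Lemma 3.2 concludes. ∎

## 4. Comparison of the nerves

The rest of the argument is formal.

**Lemma 4.1** (Grothendieck). *Let $u:A\to B$ be a functor between small categories such that every $A/b$ is aspherical, and let $B\to\infty\text{-}\mathcal Cat$ be a functor. For every $\infty$-category $C$, the induced functor $A/C\to B/C$ is a Thomason equivalence.*

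*Proof.* The slice of this functor over an object $(b,f)$ is isomorphic to $A/b$. Apply (H2). ∎

**Theorem 4.2.** *For every $n\ge0$ and every $n$-category $C$, the three natural functors*
$$\mathbf\Delta/B_nC\longrightarrow\mathbf\Delta^n/C\longrightarrow\Theta_n/C\longrightarrow\Theta/C$$
*are Thomason equivalences. In particular, $k_{\mathbf\Delta^n}N_{\mathbf\Delta^n}\cong k_{\Theta_n}N_{\Theta_n}\cong k_\Theta N_\Theta$ on $n\text{-}\mathcal Cat$.*

*Proof.* The slices of $\delta:\mathbf\Delta\to\mathbf\Delta^n$ are the categories of elements of products of standard simplices. They are aspherical by (H3). Lemma 4.1 thus applies to the first functor.

Since $\Theta_n$ is a full subcategory of $\infty\text{-}\mathcal Cat$, the slice of $M_n\delta:\mathbf\Delta\to\Theta_n$ over an object $S$ is $\mathbf\Delta/B_nS$. It is aspherical by Propositions 2.3 and 3.3 and (H3). Lemma 4.1 thus applies to the composite of the first two functors, and the second is a Thomason equivalence by two-out-of-three.

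For the third, define truncations $S\to\tau_nS$, with $S\in\Theta$ and $\tau_nS\in\Theta_n$, by
$$\tau_0S=D_0,\qquad\tau_n\bigl(\Delta_p\wr(S_1,\dots,S_p)\bigr)=\Delta_p\wr(\tau_{n-1}S_1,\dots,\tau_{n-1}S_p).$$
Every $\infty$-functor from $S$ to an $n$-category factors uniquely through $\tau_nS$. For $n=0$ this holds because $S$ is connected, and the induction step is (1.4.1). Hence $\tau_n$ provides a left adjoint to $\Theta_n/C\to\Theta/C$, and (H1) applies. ∎

**Theorem 4.3.** *Let $E$ be the full subcategory of $\infty\text{-}\mathcal Cat$ whose objects are the orientals and the objects of $\Theta$. For every $\infty$-category $C$, the two natural functors*
$$\mathbf\Delta/NC\longrightarrow E/C\longleftarrow\Theta/C$$
*are Thomason equivalences. In particular, $k_{\mathbf\Delta}N\cong k_\Theta N_\Theta$ on $\infty\text{-}\mathcal Cat$.*

*Proof.* We apply Lemma 4.1 to $\mathcal O:\mathbf\Delta\to E$ and to the inclusion $\Theta\to E$. Since $E$ is full, their slices over an object $X$ of $E$ are $\mathbf\Delta/NX$ and $\Theta/X$.

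By Propositions 2.2 and 2.3, we have $X\cong\nu K$, where $K$ admits a contraction and vanishes above some degree $n$. The category $\mathbf\Delta/NX$ is then aspherical by Proposition 3.1. The category $\mathbf\Delta/B_nX$ is aspherical by Proposition 3.3 and (H3). As $X$ is an $n$-category, Theorem 4.2 shows that $\Theta/X$ is aspherical too. ∎

**Corollary 4.4.** *On $n\text{-}\mathcal Cat$, the functors $k_{\mathbf\Delta}N$, $k_{\mathbf\Delta^n}N_{\mathbf\Delta^n}$ and $k_{\Theta_n}N_{\Theta_n}$ are isomorphic. Moreover, for every $n$-category $C$, the Street nerve and the diagonal of the $n$-simplicial nerve are joined by a natural zigzag of simplicial weak equivalences*
$$NC\longleftarrow N(\mathbf\Delta/NC)\longrightarrow N(E/C)\longleftarrow N(\mathbf\Delta/B_nC)\longrightarrow B_nC.$$

*Proof.* Combine Theorems 4.2 and 4.3. The two outer maps are those of (H3). ∎

**Corollary 4.5.** *An $\infty$-functor $u:C\to D$ induces a weak equivalence $NC\to ND$ if and only if it induces a Thomason equivalence $\Theta/C\to\Theta/D$. If $C$ and $D$ are $n$-categories, the same holds with $\Theta_n$ or $\mathbf\Delta^n$ in place of $\Theta$.*

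*Proof.* Apply two-out-of-three to the natural maps of (H3) and of Theorems 4.2 and 4.3. ∎
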